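# Three Phases of the 4D CP¹+U(1) Lattice Gauge Theory: a Proof with Explicit Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the CP¹+U(1) lattice gauge theory that Sakane, Hiramatsu and Matsui proposed as a quantum neural network, and prove that it has the three phases they found numerically. The main step is an infrared bound for the gauge-invariant spin, which is a composite operator. It shows that SU(2) is spontaneously broken for hopping $c_1\ge3.08$ at *every* gauge coupling $c_2\ge0$. It also gives flavour symmetry breaking for any compact gauge group when there are more flavours than colours. For each $c_1<1/4$ and all $c_2$ above an explicit value, we prove that the spins are disordered and the photon is massless. Finally, we show that for $c_1\ge50$ the order parameter is strictly smaller in the high-temperature (3D) model than in the 4D model.

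## 1 Introduction

In the Hopfield model [2], recalling a pattern corresponds to the ordering of a spin system. Sakane, Hiramatsu and Matsui [1] studied a quantum version in which neurons are CP¹ spins and synaptic weights form a U(1) gauge field. Simulations on a $16^4$ lattice showed confinement, Coulomb and Higgs phases, which they associated with different abilities to learn and recall. The same action defines the two-component compact Abelian Higgs model, whose ordering has been studied by simulation and field theory [3,4].

Rigorous work has mostly concerned pure gauge theory or one-component matter; see the review [5]. Strong coupling is controlled by expansions [6]. The Coulomb phase of the pure theory was established by Guth [7] and by Fröhlich and Spencer [8] for the Villain action, and deconfinement for the Wilson action by King [9]. With one-component matter, Barata [10] and recently Forsström [11] separated phases by the Fredenhagen–Marcu ratio. Kennedy and King [12] proved nonlocal order for a noncompact gauge field. In these one-component models there is no nonabelian global symmetry to break.

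The standard tool for breaking such a symmetry is the infrared bound [13,14]. It has been applied to nematics whose action is quadratic in the order parameter [15], to fermion bilinears at infinitely strong gauge coupling [16], and recently to O(N) spins with Villain-type interactions [17]. The usual proof shifts the spin by an external field. Here that shift would destroy gauge invariance, and the action is not quadratic in the gauge-invariant spin. To our knowledge, long-range order has not previously been proved for this model with a fluctuating gauge field.

We replace the shift by a volume-preserving dilation of an auxiliary variable on each link. The dilation commutes with gauge transformations, so the resulting bound does not depend on $c_2$. For the Coulomb phase we bound the Wilson weight from below, in the sense of correlation inequalities, by a single Villain weight. The comparisons in [18–20] use random mixtures of Villain weights instead. Table I summarizes the results.

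**Table I.** Regions established in four dimensions.

| Phase | Couplings | Spin correlations | Plaquette correlations |
|---|---|---|---|
| Higgs | $c_1\ge3.08$, any $c_2\ge0$ | long-range order, Goldstone modes | not determined here |
| Coulomb | $c_1\le0.19$, $c_2\ge112$; any $c_1<1/4$ with $c_2$ large | exponential decay | not summable |
| Confinement | $c_1<1/16$, $2c_1+18c_2<1$ | exponential decay | exponential decay |

In Sec. 2 we define the model and its observables. In Sec. 3 we state and prove the phase structure, and then discuss quantum and thermal fluctuations.

## 2 The CP¹+U(1) Lattice Gauge Theory and its Observables

Let $\Lambda=(\mathbb Z/L\mathbb Z)^D$ with $L\ge4$ even, and $D=4$ unless stated otherwise. Each site carries a unit vector $z_x\in\mathbb C^2$, and each link $e=(x,y)$, $y=x+\mu$, carries $U_e=e^{i\theta_e}$. We write $d$ for the lattice exterior derivative, $d^*$ for its adjoint, and $\theta_p=(d\theta)_p$. Inner products and norms of forms are those of $\ell^2$. The model of [1] is

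$$
Z=\int[dU][dz]\,e^{A},\qquad A=c_1\sum_{e=(x,y)}\mathrm{Re}\,(z_y^\dagger U_ez_x)+c_2\sum_p\cos\theta_p,\tag{1}
$$

with uniform measures and $c_1,c_2\ge0$.

The averages of $z_x$ and $U_e$ vanish by gauge invariance [21], so we need invariant criteria. For the neurons we use

$$
\vec S_x=z_x^\dagger\vec\sigma z_x,\quad \vec M=\frac1{|\Lambda|}\sum_x\vec S_x,\quad m_L^2=\langle|\vec M|^2\rangle,\quad G_L(k)=\sum_xe^{ikx}\langle\vec S_0\cdot\vec S_x\rangle .
$$

Since $|\vec S_x|=1$,

$$
1=m_L^2+\frac1{|\Lambda|}\sum_{k\ne0}G_L(k).\tag{2}
$$

A *limit state* is a limit along a sequence $L\to\infty$ on which all local averages converge and $m_L^2\to m^2$. A positive $m$ means broken SU(2) symmetry, which we take as the criterion for recall.

Put $\hat k_\mu^2=2-2\cos k_\mu$, $\hat k^2=\sum_\mu\hat k_\mu^2$ and $g_D=\int d^Dk\,(2\pi)^{-D}\,\hat k^{-2}$. The standard values are $g_3=0.2527\ldots$ and $g_4=0.1549\ldots$.

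For the gauge field we use $C(x)=\langle\sin\theta_{0,12}\sin\theta_{x,12}\rangle$, the correlation of two plaquettes parallel to the 12-plane. We also use the response to a twist. Let $Z(\omega)$ be (1) with $\theta_p$ replaced by $\theta_p+\omega_p$, and let $R(\omega)=Z(\omega)/Z(0)$. The *stiffness* is

$$
\Upsilon(\omega)=-\partial_s^2R(s\omega)\big|_{s=0}
=c_2\sum_p\omega_p^2\langle\cos\theta_p\rangle-c_2^2\Big\langle\Big(\sum_p\omega_p\sin\theta_p\Big)^2\Big\rangle.\tag{3}
$$

In a limit state, its symbol on forms having only a 12-component is $\upsilon(k)=c_2\langle\cos\theta_p\rangle-c_2^2\hat C(k)$.

## 3 Phase Structure of the CP¹+U(1) Gauge Theory

### 3.1 Phase Diagram

For $0\le\beta<1/4$ and $y=16\beta^2$, define

$$
\Pi(\beta)=\frac1{48}\sum_{\ell\ge2}\ell^3y^\ell=\frac1{48}\Big[\frac{y(1+4y+y^2)}{(1-y)^4}-y\Big].
$$

Also put $\rho(c_2)=2.8\,\lfloor c_2/112\rfloor$.

**Theorem 1.** *The following hold in every limit state.*

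**(a) Higgs phase.** *Let $D\ge3$, $c_1>0$ and $c_2\ge0$. Then*

$$
\langle\vec S_0\cdot\vec S_x\rangle=m^2+\int\frac{d^Dk}{(2\pi)^D}\,e^{ikx}G(k),\qquad
\frac{8m^2}{c_1\hat k^2}\le G(k)\le\frac{12(c_1+2)}{c_1^2\,\hat k^2}\ \text{ a.e.},\tag{4}
$$

*and consequently*

$$
1-\frac{12g_D(c_1+2)}{c_1^2}\le m^2\le\frac1{1+8g_D/c_1}.\tag{5}
$$

*In particular, $m>0$ for $c_1\ge3.08$ if $D=4$, and for $c_1\ge4.42$ if $D=3$.*

**(b) Coulomb phase.** *Let $c_1<1/4$. For every $c_2\ge0$,*

$$
0\le\langle\vec S_0\cdot\vec S_x\rangle\le\tfrac32(4c_1)^{2|x|_1},\tag{6}
$$

*and $m=0$. If $c_2>0$, put $s=(\hat k_1^2+\hat k_2^2)/\hat k^2$, $\Pi=\Pi(c_1)$ and $\rho=\rho(c_2)$. Then for almost every $k$,*

$$
\sqrt{\rho(1-s)}-\sqrt{\Pi s}\le\sqrt{\upsilon(k)}\le\sqrt{c_2(1-s)}+\sqrt{\Pi s}.\tag{7}
$$

*If $\rho>\Pi$, then $\hat C$ is discontinuous at $k=0$ and $\sum_x|C(x)|=\infty$. This covers $c_1\le0.19$, $c_2\ge112$.*

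**(c) Confinement phase.** *If $c_1<1/16$ and $2c_1+18c_2<1$, the Gibbs state is unique, and all truncated correlations of local observables decay exponentially.*

Part (a) is the main result. Part (c) is standard and completes the picture. The free Maxwell field has $\upsilon\propto1-s$, so (7) exhibits the photon singularity in the presence of dynamical matter.

Parts (a) and (b) force a transition in the strip $1/4\le c_1\le3.08$ for every $c_2\ge0$. The values $1.64$ and $0.65$ measured in [1] at $c_2=0.4$ and $c_2=2$ lie in this strip.

The proof of (a) does not use that the gauge group is abelian. Let $\mathcal G$ be a closed subgroup of $\mathrm U(N_c)$, let $z_x$ be a unit vector in $\mathbb C^{N_c}\otimes\mathbb C^{N_f}$, and replace $\cos\theta_p$ in (1) by $\mathrm{Re\,tr}\,U_p$. Put $(\Phi_x)_{ab}=\sum_iz_{x,ia}\bar z_{x,ib}-\delta_{ab}/N_f$.

**Theorem 2.** *For $D\ge3$, $c_1>0$ and every $c_2\ge0$,*

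$$
\liminf_{L\to\infty}\Big\langle\mathrm{tr}\Big(\frac1{|\Lambda|}\sum_x\Phi_x\Big)^2\Big\rangle\ge\frac1{N_c}-\frac1{N_f}-4(N_f^2-1)\,g_D\,\frac{N_c+c_1/N_f}{c_1^2}.
$$

*Hence, if $N_f>N_c$, flavour symmetry is broken above a value of $c_1$ that is independent of $c_2$.*

### 3.2 Higgs Phase

For real $u,v$ and unit vectors $z,z'\in\mathbb C^2$, define

$$
K_{u,v}(z,z')=\int_{\mathbb C^2}d^4w\,\exp\big(-c_1|e^{u\sigma^3}w-z|^2-c_1|e^{v\sigma^3}w-z'|^2\big).\tag{8}
$$

This is a Gram kernel, so it is symmetric and positive definite in the pairs $(u,z)$ and $(v,z')$. It is unchanged when $z$ and $z'$ are multiplied by the same phase.

For one complex component and $a,b>0$,

$$
\int d^2w\,e^{-c_1|aw-\zeta|^2-c_1|bw-\zeta'|^2}=\frac{\pi}{c_1(a^2+b^2)}\exp\Big(-c_1\frac{|b\zeta-a\zeta'|^2}{a^2+b^2}\Big).\tag{9}
$$

Take $(a,b)=(e^{\pm u},e^{\pm v})$ and $\delta=u-v$. Then $a^2+b^2=2ab\cosh\delta$, and the factors $ab$ cancel between the two components because $\sigma^3$ is traceless. Therefore

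$$
K_{u,v}(z,z')=\mathrm{const}\cdot\mathrm{sech}^2\delta\;\exp\Big[\frac{c_1}2\tanh\delta\,\big(S^3(z)-S^3(z')\big)+c_1\,\mathrm{sech}\,\delta\;\mathrm{Re}\,z'^\dagger z\Big].\tag{10}
$$

The kernel depends on $u,v$ only through $\delta$, and at $\delta=0$ it is the link weight of (1). For $h:\Lambda\to\mathbb R$, put

$$
\mathcal Z(h)=\int[dU][dz]\;e^{c_2\sum_p\cos\theta_p}\prod_{e=(x,y)}K_{h_x,h_y}(U_ez_x,z_y).
$$

**Lemma 1.** $\mathcal Z(h)\le\mathcal Z(0)$.

*Proof.* With (8) in hand, we can follow the reflection argument of [6,14]. Cut the torus into two equal halves by a pair of planes bisecting links. Since $L\ge4$, no two cut links share a site. The integrand is gauge invariant, so we may set $U=1$ on all cut links.

A cut plaquette now contributes $e^{c_2\cos(\theta_e-\theta_{e'})}$, where $e'$ is the mirror image of $e$. This is a positive definite kernel. A cut link contributes the positive definite kernel (8). The remaining factors have the same form in the two halves, by the symmetry and phase invariance of $K$.

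Thus $\mathcal Z$ is a positive definite kernel in the restrictions of $h$ to the two halves. The Schwarz inequality gives

$$
\mathcal Z(h)^2\le\mathcal Z(h^+)\,\mathcal Z(h^-),
$$

where $h^\pm$ are the reflection-symmetric extensions of these restrictions.

By (10), $\mathcal Z$ is a continuous function of $dh$ and tends to zero as $\|dh\|\to\infty$. So it has a maximizer. Choose one with the fewest links on which $dh\neq0$. If there is such a link, cut through it. Both $h^\pm$ are then maximizers, and one of them has fewer such links, a contradiction. Hence $dh=0$. ∎

**Proof of Theorem 1(a).** *Upper bound in (4).* Expand $\mathcal Z(\epsilon h)\le\mathcal Z(0)$ to second order in $\epsilon$, using (10). This gives

$$
\frac{c_1^2}4\big\langle(dh,dS^3)^2\big\rangle\le\sum_e(dh)_e^2\,\big(2+c_1\langle\mathrm{Re}\,z_y^\dagger U_ez_x\rangle\big)\le(c_1+2)\|dh\|^2.
$$

For $k\ne0$, let $f_x\propto\cos kx$ with $\|f\|=1$, so that $d^*df=\hat k^2f$. Taking $h=f$ and using SU(2) invariance, we obtain

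$$
G_L(k)\le\frac{12(c_1+2)}{c_1^2\,\hat k^2}.\tag{11}
$$

For $D\ge3$, this bound makes the contribution of small nonzero $k$ to (2) small, uniformly in $L$. The limiting spectral measure therefore consists of an atom $m^2$ at $k=0$ and a density $G$ obeying (11).

*Lower bound in (4).* We use a form of Mermin's argument [22]. Let $X^a$ be the vector field generating $z_x\mapsto e^{-i\epsilon f_x\sigma^a/2}z_x$ at all sites. It preserves $[dz]$, and $X^a\vec S_x=f_x\,\vec e_a\times\vec S_x$.

Write $\vec S(f)=\sum_xf_x\vec S_x$ and $\vec F=\vec M\times\vec S(f)$. Then

$$
\sum_aX^aF^a=2\vec M\cdot\vec S(f^2)-\frac2{|\Lambda|}|\vec S(f)|^2 .
$$

Translation invariance gives $\langle\vec M\cdot\vec S_x\rangle=m_L^2$ and $\langle|\vec S(f)|^2\rangle=G_L(k)$. Integration by parts now yields

$$
2m_L^2-2G_L(k)/|\Lambda|=\big\langle\vec S(f)\cdot(\vec M\times\vec XA)\big\rangle.\tag{12}
$$

Put $P_{ab}=|\vec M|^2\delta_{ab}-M^aM^b$. Two more integrations by parts give, with summation over $a,b$,

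$$
\langle|\vec M\times\vec XA|^2\rangle=-\langle P_{ab}X^aX^bA\rangle+\langle X^bX^aP_{ab}\rangle .
$$

The last term is $O(|\Lambda|^{-1})$, since $|X^a\vec M|\le|\Lambda|^{-1/2}$ and $|X^bX^a\vec M|\le|\Lambda|^{-1}$. For every fixed unit vector $\vec n$,

$$
(\vec n\cdot\vec X)^2A=-\frac{c_1}4\sum_e(df)_e^2\,\mathrm{Re}\,z_y^\dagger U_ez_x .
$$

This determines the symmetric part of $X^aX^bA$. As $\mathrm{tr}P=2|\vec M|^2$, the Schwarz inequality applied to (12) gives

$$
4\big(m_L^2-G_L(k)/|\Lambda|\big)^2\le G_L(k)\Big(\tfrac12c_1\hat k^2m_L^2+O(|\Lambda|^{-1})\Big).
$$

By (11), $G_L(k)/|\Lambda|\to0$ uniformly away from $k=0$. The lower bound in (4) follows. Setting $x=0$ in (4) gives (5). ∎

**Proof of Theorem 2.** In (8), integrate over $w\in\mathbb C^{N_c}\otimes\mathbb C^{N_f}$ and replace $\sigma^3$ by a nonzero traceless Hermitian flavour matrix $T$. By flavour symmetry we may take $T$ diagonal. Let $\tau_j$ be the eigenvalues of $1\otimes T$. Since $\sum_j\tau_j=0$, Eq. (9) gives

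$$
K\propto\prod_j\mathrm{sech}(\tau_j\delta)\exp\Big[\frac{c_1}2\tanh(\tau_j\delta)\big(|z_j|^2-|z_j'|^2\big)+c_1\,\mathrm{sech}(\tau_j\delta)\,\mathrm{Re}\,\bar z_j'z_j\Big].
$$

The dilation commutes with $\mathcal G$, and $\exp(c_2\,\mathrm{Re\,tr}\,UU'^{-1})$ is positive definite. So Lemma 1 holds with the same proof.

Flavour symmetry gives $\langle\mathrm{Re}\,z_y^\dagger T^2U_ez_x\rangle\le\mathrm{tr}\,T^2/N_f$. The second-order expansion therefore bounds the structure factor of $\mathrm{tr}\,T\Phi_x$ at $k\neq0$ by

$$
\frac{4\,\mathrm{tr}\,T^2\,(N_c+c_1/N_f)}{c_1^2\,\hat k^2}.
$$

Sum this over an orthonormal basis of the $N_f^2-1$ traceless Hermitian matrices. The matrix $\Phi_x+1/N_f$ is nonnegative, with trace one and rank at most $N_c$, so $\mathrm{tr}\,\Phi_x^2\ge1/N_c-1/N_f$. The analogue of (2) completes the proof. ∎

### 3.3 Comparison of Weights

A *weight* is a smooth, positive, even, $2\pi$-periodic function. Write $W\succeq V$ if $W(a-b)V(a+b)$ is a positive definite kernel in $(a,b)$. By Schur's product theorem, such relations can be multiplied. For $\beta\ge\beta'\ge0$ we have $e^{\beta\cos}\succeq e^{\beta'\cos}$, because the exponent of the kernel is $(\beta+\beta')\cos a\cos b+(\beta-\beta')\sin a\sin b$.

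Given finitely many integer linear forms $l_i$ in a finite set of angles $\phi$, put

$$
Z_W(\omega)=\int d\phi\prod_iW_i\big(l_i(\phi)+\omega_i\big).
$$

Define $R_W$ and $\Upsilon_W$ as in (3). The next lemma uses the duplication method of Ginibre [23] and of Messager, Miracle-Solé and Pfister [24]. Monotonicity of the stiffness in cosine couplings also appears in [25].

**Lemma 2.** *If $W_i\succeq V_i$ for all $i$, then $R_W\le R_V$, and hence $\Upsilon_W\ge\Upsilon_V$.*

*Proof.* The map $(\psi,\chi)\mapsto(\psi-\chi,\psi+\chi)$ preserves Haar measure. Therefore

$$
B(\xi,\eta):=Z_W(\xi-\eta)Z_V(\xi+\eta)=\iint d\psi\,d\chi\prod_iW_i(a_i-b_i)V_i(a_i+b_i),
$$

where $a_i=l_i(\psi)+\xi_i$ and $b_i=l_i(\chi)+\eta_i$. So $B$ is positive definite. The Schwarz inequality at $\xi=-\eta=\omega/2$ gives $Z_W(\omega)Z_V(0)\le Z_W(0)Z_V(\omega)$. ∎

Let $V_t(\theta)=\sum_{n\in\mathbb Z}e^{-tn^2/2}e^{in\theta}$ be the Villain weight.

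**Lemma 3.** *We have $e^{\beta\cos}\succeq V_t$ whenever*

$$
\beta\ge b(t):=\frac{2\cosh(t/2)}{\sinh^2(t/2)}+\frac2{t\sinh t}.
$$

*Proof.* We first show that

$$
e^{\beta\cos}\succeq1+\lambda\cos\qquad\text{for }0<\lambda<1,\quad\beta=\frac{2\lambda}{1-\lambda^2}.\tag{13}
$$

Let $I_n=I_n(\beta)$ be the modified Bessel functions. In the Fourier basis, the quadratic form of $e^{\beta\cos(a-b)}(1+\lambda\cos(a+b))$ is

$$
\frac12\sum_{n\in\mathbb Z}\Big(I_{n-1}|v_{n-1}|^2+I_{n+1}|v_{n+1}|^2+2\lambda I_n\,\mathrm{Re}\,\bar v_{n-1}v_{n+1}\Big).
$$

It is enough to show $I_{n-1}I_{n+1}\ge\lambda^2I_n^2$. We use ratio bounds of Amos type [26].

The sequence $I_n$ is log-concave, being proportional to a convolution of two Poisson sequences. Hence $y_n=\log(I_n/I_{n+1})$ is nondecreasing. The Bessel recurrence reads $e^{y_{n-1}}-e^{-y_n}=2n/\beta$, so $\sinh y_{n-1}\le n/\beta\le\sinh y_n$ for all integers $n$. Thus

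$$
y_n-y_{n-1}\le\mathrm{arsinh}\frac{n+1}\beta-\mathrm{arsinh}\frac{n-1}\beta\le2\,\mathrm{arsinh}\frac1\beta=-2\log\lambda .
$$

This proves (13).

Jacobi's triple product gives

$$
V_t(\theta)\propto\prod_{j\ge1}(1+\mathrm{sech}\,x_j\,\cos\theta),\qquad x_j=(j-\tfrac12)t.
$$

Multiplying (13) over $j$ proves the lemma for $\beta\ge\sum_j2F(x_j)$, where $F(x)=\cosh x/\sinh^2x$. The function $F(x)=2\sum_{i\ge0}(2i+1)e^{-(2i+1)x}$ is convex, so

$$
\sum_{j\ge2}F(x_j)\le\frac1t\int_t^\infty F=\frac1{t\sinh t}.\qquad∎
$$

The following inequality is due to Regev and Stephens-Davidowitz [27]. We include its short proof.

**Lemma 4.** *Let $n$ range over a lattice $\Gamma$ with probability proportional to $e^{-Q(n)/2}$, where $Q$ is a positive definite quadratic form. Then $\mathbb E(n,\omega)^2$ does not increase if $Q$ is increased, or if $\Gamma$ is replaced by its intersection with a subspace.*

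*Proof.* By Poisson summation, $\mathbb Ee^{i(n,\omega)}=\Theta_P(\omega)/\Theta_P(0)$. Here $P=Q^{-1}$ on the span of $\Gamma$, and $\Theta_P(\omega)=\sum_{v\in2\pi\Gamma^*}e^{-P(\omega+v)/2}$.

For $P'\ge P$, the kernel $\kappa(\xi,\eta)=e^{-P'(\xi-\eta)/2-P(\xi+\eta)/2}$ is positive definite. So is

$$
\Theta_{P'}(\xi-\eta)\,\Theta_P(\xi+\eta)=\sum_{\mathcal C}\sum_{p,q\in\mathcal C}\kappa(\xi+p,\eta+q),
$$

where $\mathcal C$ runs over the cosets of $2\pi\Gamma^*$ in $\pi\Gamma^*$. The Schwarz inequality, used as in Lemma 2, shows that $\mathbb Ee^{i(n,\omega)}$ increases with $Q$. Expanding at $\omega=0$ proves the first claim. The second is the limit of an infinite quadratic penalty off the subspace. ∎

Let $\Upsilon^{XY}_\beta(\alpha)$ be the stiffness of the 4D XY model with link weights $e^{\beta\cos((d\phi)_e+\alpha_e)}$.

**Lemma 5.** *For $\beta<1/4$ and a fixed, finitely supported 1-form $\alpha$,*

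$$
\Upsilon^{XY}_\beta(\alpha)\le\Pi(\beta)\|d\alpha\|^2+o(1)\qquad(L\to\infty).
$$

*Proof.* Expanding the exponentials gives $\Upsilon^{XY}_\beta(\alpha)=\mathbb E(j,\alpha)^2$. Here $j$ is the net current of occupation numbers $n_{\vec e}\ge0$ on directed links. These numbers are balanced at each site and have weight $\prod_{\vec e}(\beta/2)^{n_{\vec e}}/n_{\vec e}!$.

Consider a Poisson process of rooted closed walks $w$ with intensity $\mu(w)=(\beta/2)^{|w|}/|w|$. Its occupation numbers have the same weight multiplied by $\prod_xk_x!$, where $k_x$ is the number of departures from $x$ [28]. To see this, let $H$ be the matrix with entries $\beta u_{\vec e}/2$, where $|u_{\vec e}|\le1$. The generating function of the occupation numbers is proportional to

$$
\exp\sum_{i\ge1}\frac{\mathrm{tr}H^i}i=\det(1-H)^{-1}=\int\prod_x\frac{d^2\zeta_x}\pi\,e^{-\zeta^\dagger\zeta+\zeta^\dagger H\zeta},
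$$

and expanding the last integral in $H$ gives the claim.

Thus the XY law is the Poisson law reweighted by $\prod_x1/k_x!$. This factor is unchanged when one walk is reversed, so cross terms between different walks vanish in $\mathbb E(j,\alpha)^2$. It does not increase when a walk is added, so the Mecke formula gives

$$
\Upsilon^{XY}_\beta(\alpha)\le\sum_w\mu(w)\,(w,\alpha)^2 .
$$

Walks of length at least $L$ contribute at most $L^4\|\alpha\|_\infty^2\sum_{i\ge L}i(4\beta)^i=o(1)$. Shorter walks lift to closed walks in $\mathbb Z^4$. They have even length $2\ell$, and those with $\ell=1$ contribute zero.

Exchanging two consecutive steps along different axes changes a walk by the boundary of one plaquette. We can sort the steps by axis, in either increasing or decreasing order, with at most $\frac12\binom{2\ell}2\le\ell^2$ exchanges. A sorted closed walk carries no current. Hence $(w,\alpha)$ is a sum of at most $\ell^2$ terms $\pm(d\alpha)_p$. The sum of $(w,\alpha)^2$ over the translates of $w$ is therefore at most $\ell^4\|d\alpha\|^2$.

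The return probability of simple random walk decreases along even times and equals $168/8^4<1/24$ at time 4. So for $\ell\ge2$ there are at most $8^{2\ell}/24$ closed walks of length $2\ell$ from the origin. Finally,

$$
\sum_{\ell\ge2}\frac{(\beta/2)^{2\ell}}{2\ell}\,\frac{8^{2\ell}}{24}\,\ell^4=\Pi(\beta).\qquad∎
$$

### 3.4 Coulomb and Confinement Phases

**Proof of Theorem 1(b).** Write $z_{x\sigma}=r_{x\sigma}e^{i\phi_{x\sigma}}$ for $\sigma=1,2$. Under $[dz]$, the phases are uniform and independent of the moduli. At fixed $r$, the hopping term is

$$
c_1\sum_{e,\sigma}r_{x\sigma}r_{y\sigma}\cos\big(\theta_e-(d\phi_\sigma)_e\big),
$$

so all cosine couplings are nonnegative. Moreover, $R$ is an average of the fixed-$r$ ratios. Bounds on those ratios that are uniform in $r$ therefore hold for $R$.

*Step 1: spin correlations.* By SU(2) invariance,

$$
\langle\vec S_x\cdot\vec S_y\rangle=\tfrac32\big\langle4r_{x1}r_{x2}r_{y1}r_{y2}\cos(\phi_{x1}-\phi_{x2}-\phi_{y1}+\phi_{y2})\big\rangle,
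$$

and $4r_{x1}r_{x2}r_{y1}r_{y2}\le1$. Ginibre's inequality [23] says that the fixed-$r$ average of the cosine is nonnegative and increases with each cosine coupling. Freeze $\theta=0$ by an infinite coupling, and raise all hopping couplings to $c_1$. The average becomes $g(x,y)^2$, where $g$ is the XY two-point function at coupling $c_1$.

The local Ward inequality [29] states that $g(x,y)\le\frac{c_1}2\sum_{x'\sim x}g(x',y)$ for $x\ne y$. Iterating gives $g(x,y)\le(4c_1)^{|x-y|_1}$, with distance measured on the torus. This proves (6) and $m=0$.

*Step 2: exact twists.* Let $\omega=d\alpha$ with $\alpha$ finitely supported. The shift $\theta\to\theta-\alpha$ moves the twist to the hopping terms. At fixed $r$, impose $\theta=0$ and $\phi_1=\phi_2$ by infinite untwisted couplings. We obtain an XY model with couplings $c_1\sum_\sigma r_{x\sigma}r_{y\sigma}\le c_1$, which we raise to $c_1$.

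By Lemma 2, these operations can only decrease the ratio. So $R(d\alpha)\ge R^{XY}_{c_1}(\alpha)$, and Lemma 5 gives, in the limit state,

$$
\Upsilon(d\alpha)\le\Pi(c_1)\|d\alpha\|^2.\tag{14}
$$

*Step 3: reduction to the Villain theory.* By Lemma 2, removing the hopping terms increases $R$. Hence $R\le R^{\rm pure}\le1$, where $R^{\rm pure}$ is the ratio for the pure gauge theory. In particular $\Upsilon\ge0$.

Suppose $\nu=\lfloor c_2/112\rfloor\ge1$, and fix $t=0.3$, for which $b(t)<112$. The pure theory is the limit of $\nu$ gauge fields, each with coupling $c_2/\nu$ and twist $\omega$, locked together by infinite couplings. Remove the locking terms and use Lemma 3 to replace each Wilson weight by $V_t$. Lemma 2 gives

$$
R\le(R^{\rm Vil})^\nu,\qquad\text{and so}\qquad\Upsilon\ge\nu\,\Upsilon^{\rm Vil},\tag{15}
$$

where "Vil" denotes the pure gauge theory with weight $V_t$.

*Step 4: coexact twists.* Let $\omega=d^*\gamma$ with $\gamma$ a finitely supported 3-form. We pass to the monopole representation, as in [7,8]. Fourier expansion gives $\Upsilon^{\rm Vil}(\omega)=\mathbb E(n,\omega)^2$. Here $n$ ranges over integer 2-forms with $d^*n=0$ and has weight $e^{-t\|n\|^2/2}$.

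By Lemma 4, restricting $n$ to $\mathrm{Im}\,d^*$ gives a lower bound. The homology of the torus has no torsion, so the restricted lattice is the image under $d^*$ of the integer 3-forms. Its dual lattice consists of those $v\in\mathrm{Im}\,d^*$ for which $J=dv$ is integer. Poisson summation yields

$$
\Upsilon^{\rm Vil}(\omega)\ge\frac{\|\omega\|^2}t-\frac{4\pi^2}{t^2}\,\mathbb E(J,\gamma)^2,\tag{16}
$$

where $J$ ranges over the exact integer 3-forms with weight $e^{-2\pi^2\|v\|^2/t}$.

Since $\hat k^2\le16$, we have $\|J\|^2\le16\|v\|^2$. Apply Lemma 4 twice. First replace the weight by $e^{-t'\|J\|^2/2}$ with $t'=\pi^2/(4t)$. Then let $J$ range over all closed integer 3-forms. Neither change decreases $\mathbb E(J,\gamma)^2$.

Under lattice Hodge duality, $J$ is now the divergence-free current of the spin model with link weight $V_{t'}$. Thus $\mathbb E(J,\gamma)^2$ is the stiffness of that model for the twist $*\gamma$. We have $b(t')<0.066$ and $\|d{*\gamma}\|=\|\omega\|$. Lemmas 2, 3 and 5 therefore give

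$$
\mathbb E(J,\gamma)^2\le\Pi(0.066)\|\omega\|^2+o(1).
$$

Now $\Pi(0.066)<0.00104$ and $4\pi^2/t<132$, so

$$
\frac1t\Big(1-\frac{4\pi^2}t\,\Pi(0.066)\Big)>2.8 .
$$

Together with (15) and (16), this gives, in the limit state,

$$
\Upsilon(d^*\gamma)\ge\rho(c_2)\|d^*\gamma\|^2.\tag{17}
$$

For $c_2<112$, (17) is simply $\Upsilon\ge0$.

*Step 5: the singularity.* By (3) and Step 3, $0\le\Upsilon(\omega)\le c_2\|\omega\|^2$. So $\sqrt\Upsilon$ extends to a continuous seminorm on the square-summable 2-forms of $\mathbb Z^4$. This space is the orthogonal sum of the closures of the exact and coexact forms, on which (14) and (17) continue to hold.

Write $\omega=\omega'+\omega''$ for this decomposition. The triangle inequality gives

$$
\sqrt\rho\,\|\omega''\|-\sqrt\Pi\,\|\omega'\|\le\sqrt{\Upsilon(\omega)}\le\sqrt{c_2}\,\|\omega''\|+\sqrt\Pi\,\|\omega'\|.
$$

If $\omega$ has only a 12-component, then $\|\omega'\|^2=\int s(k)|\hat\omega(k)|^2\,d^4k/(2\pi)^4$. Concentrating $\hat\omega$ on shrinking balls around $\pm k$, where $k$ is a Lebesgue point of $\upsilon$, proves (7).

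Suppose $\upsilon$ were continuous at $0$. Letting $k\to0$ with $s\to0$ gives $\upsilon(0)\ge\rho$, while letting $k\to0$ with $s\to1$ gives $\upsilon(0)\le\Pi$. This is impossible when $\rho>\Pi$, and then $C$ cannot be summable. The stated rectangle of couplings follows from $\Pi(0.19)<1.4$. ∎

**Proof of Theorem 1(c).** We use Dobrushin's criterion in the following form [30, Prop. 8.8 and Sec. 8.2]. A finite-range interaction has a unique Gibbs state with exponential clustering if, for every variable,

$$
\sum(\text{number of variables in the term}-1)\times(\text{oscillation of the term})
$$

is bounded by a constant less than 2, the sum running over the terms containing that variable. This sum is at most $8\cdot2\cdot2c_1$ for $z_x$, and at most $2\cdot2c_1+6\cdot3\cdot2c_2$ for $U_e$. Both are less than 2 in the stated region. ∎

### 3.5 Effect of Quantum and Thermal Fluctuations

The classical network used for comparison in [1] is the Z(2) gauge–Higgs model with the same couplings. In that model the confinement and Higgs regions are analytically connected [6,31]. Theorem 1 shows that the quantum network is different. Every path from the confinement region to $c_1\ge3.08$ passes from $m=0$ to $m>0$, so the boundary between these phases cannot be bypassed anywhere in $c_2\ge0$.

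Thermal noise is assessed in [1] by comparing the 4D model with its high-temperature limit, the 3D model. Our two-sided bounds make this comparison rigorous at large hopping.

**Corollary.** *For $c_1\ge50$ and arbitrary gauge couplings, every limit state of the 3D model has a strictly smaller $m$ than every limit state of the 4D model. Both values are positive.*

*Proof.* We have $12g_4<1.86$ and $8g_3>2.02$. By (5),

$$
1-m_{4D}^2<\frac{1.86(c_1+2)}{c_1^2},\qquad 1-m_{3D}^2>\frac{2.02}{c_1+2.02}.
$$

The first bound is below the second when $(1+2/c_1)(1+2.02/c_1)<2.02/1.86$, which holds for $c_1\ge50$. Positivity follows from Theorem 1(a). ∎

## 4 Conclusion

We have proved that the 4D CP¹+U(1) lattice gauge theory has at least three phases, distinguished by spin order and by the summability of plaquette correlations. The infrared bound behind the Higgs phase is uniform in the gauge coupling and applies to nonabelian gauge groups. In the CP¹ model it determines $1-m^2$ at large $c_1$ to within a factor tending to $3/2$.

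Our regions do not fill the coupling plane. In particular, the threshold $c_2=112$ is far above the simulated transition near $c_2=1$. We have not determined the orders of the transitions or proved that the photon singularity disappears in the Higgs phase. The interpretation in terms of learning and recall is taken from [1]; the theorems concern equilibrium states.
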